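\documentclass[10pt,leqno]{article}
\usepackage[tmargin=1in,bmargin=1in,lmargin=1.3in,rmargin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\alph*)}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
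\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\dq}{/\!\!/}
\DeclareMathOperator{\LSym}{LSym}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{Residue fields of derived commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a derived commutative ring whose homotopy is bounded below has enough residue fields: they detect tensor nilpotence, and their equivalence classes are the points of the Balmer spectrum. We also extend the Hopkins--Neeman--Thomason classification of thick subcategories to every simplicial commutative ring of positive characteristic, with no finiteness or truncation hypothesis. Without a lower bound, even the inverse function theorem fails. We construct a map of finitely presented derived $\Fp$-algebras with vanishing cotangent complexes that is an equivalence on points with values in any bounded below ring, but is not an equivalence.
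\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A commutative ring is largely controlled by its maps to fields. The homological form of this principle is the nilpotence theorem of Hopkins, Neeman and Thomason \cite{Hop,Nee,Tho}:
\begin{enumerate}[label=($\dagger$)]
\item Let $A$ be a commutative ring, $M$ a complex of $A$-modules, and $x\in\pi_0M$. If $x$ vanishes in $\pi_0(\kappa\otimes_AM)$ for every residue field $\kappa$ of $A$, then $x^{\otimes N}=0$ in $\pi_0(M^{\otimes N})$ for some $N$.
\end{enumerate}
It implies that the thick subcategories of perfect complexes are classified by subsets of $\Spec A$.

In \cite{Rak}, Raksit gives an account of Mathew's \emph{derived commutative rings}, a nonconnective enlargement of simplicial commutative rings. He extends to them the cotangent complex, the derived de Rham complex and the Hochschild--Kostant--Rosenberg (HKR) filtration. We ask how far these rings are controlled by their points and by their differential calculus. The results on points are stated in \S\ref{in-nil}, and those on calculus in \S\ref{in-inv}.

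\subsection{The nilpotence theorem}\label{in-nil}

The literal analogue of ($\dagger$) already fails for simplicial commutative rings. In $\Q[\beta]$, with $\beta$ of degree $2$, the class $\beta$ is not nilpotent and vanishes in every ordinary field. We must therefore admit fields such as $\Q[\beta^{\pm1}]$.

\begin{definition}
A \emph{residue field} of a derived commutative ring $A$ is a map of derived commutative rings $A\to K$ such that $\pi_*K$ is nonzero and concentrated in even degrees, and each of its nonzero homogeneous elements is a unit. Its \emph{kernel} is the thick subcategory of perfect $A$-modules $P$ with $K\otimes_AP\simeq0$.
\end{definition}

A residue field of positive characteristic is always an ordinary field (Corollary \ref{positive}).

\begin{theorem}[see \S\ref{rf-main} and \S\ref{rf-thick}]\label{A}
Let $A$ be a derived commutative ring such that $A\otimes\Fp$ is bounded below for every prime $p$; for example, let $A$ be any simplicial commutative ring. Then:
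\begin{enumerate}
\item Let $M$ be an $A$-module and $x\in\pi_0M$. If $x$ vanishes in $K\otimes_AM$ for every residue field $K$, then $x^{\otimes N}=0$ for some $N$.
\item Every thick subcategory of $\Perf_A$ is an intersection of kernels of residue fields.
\item The points of the Balmer spectrum of $\Perf_A$ are exactly the kernels of residue fields. Two residue fields $K,K'$ have the same kernel if and only if $K\otimes_AK'\not\simeq0$.
\end{enumerate}
\end{theorem}

In the connective case, torsion in the higher homotopy groups contributes no new points. Recall that a \emph{Thomason subset} of an affine scheme is a union of closed subsets with quasicompact complements.

\begin{theorem}[see \S\ref{rf-thick}]\label{B}
Let $A$ be a simplicial commutative ring such that $\pi_nA$ is a torsion group for $n\gg0$; for example, let $A$ be any simplicial commutative $\Fp$-algebra. Then {\upshape($\dagger$)} holds for $A$, with $\kappa$ ranging over the ordinary residue fields of $\pi_0A$. Taking supports gives a bijection between thick subcategories of $\Perf_A$ and Thomason subsets of $\Spec\pi_0A$.
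\end{theorem}

This applies, for instance, to the Hochschild homology $\HH(R/\Fp)$ of any commutative $\Fp$-algebra $R$, however singular. The theorem depends on the simplicial commutative structure. It fails for the connective $\mathrm{E}_\infty$-$\Fp$-algebra $\mathrm{THH}(\Fp)$, whose homotopy ring is polynomial on a class of degree $2$.

The main new ingredient in both theorems is that, in characteristic $p$, killing a class of positive degree in a derived commutative ring detects tensor nilpotence (Theorem \ref{key}). It is classical that such a class is itself nilpotent. But killing it also kills infinitely many homotopy operations on it, and no exponent of nilpotence works uniformly. We use d\'ecalage to trade the free algebra on a class of degree $n$ for an infinite tower of extensions of free algebras on classes of degrees $n-1$ and $n-2$.

\begin{remark}[What is not proved]\label{short}
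We do not obtain a nilpotence theorem for all derived commutative rings. Fields cannot suffice: the cochain algebra $\Fp^{\mathrm{B}\Z/p}$ has a non-nilpotent class of degree $-2$. In view of \cite{Qui71,BCR,FP}, one expects that the cohomology of elementary group schemes must be added to the test objects, and we leave this open. For arbitrary $A$ we prove two weaker statements. The problem reduces to coconnective algebras with $\pi_0$ a field (Proposition \ref{reduce}), and residue fields detect nonzero perfect modules (Corollary \ref{nakayama}).
\end{remark}

\subsection{The inverse function theorem}\label{in-inv}

By Quillen's convergence theorem \cite{Qui70}, a map of simplicial commutative rings that is an isomorphism on $\pi_0$ and has vanishing cotangent complex is an equivalence. Here too a lower bound on homotopy is what matters.

\begin{theorem}[see \S\ref{inv}]\label{C}
\begin{enumerate}
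\item Let $A$ be a bounded below derived commutative ring, and let $B$ be obtained from $A$ by attaching cells of dimension at least $2$. Then the HKR filtration on $\HH(B/A)$ is complete, and $\LL_{B/A}\simeq0$ implies that $A\to B$ is an equivalence.
\item For each prime $p$, there is a map $A\to B$ of finitely presented derived commutative $\Fp$-algebras, given by attaching one cell of dimension $2$ and one of dimension $3$, such that:
\begin{itemize}
\item $\LL_{A/\Fp}\simeq0$ and $\LL_{B/\Fp}\simeq0$;
\item $\mathrm{Map}(B,R)\to\mathrm{Map}(A,R)$ is an equivalence for every bounded below derived commutative ring $R$;
\item $A\to B$ is not an equivalence, and the HKR filtration on $\HH(B/A)$ is not complete.
\end{itemize}
\end{enumerate}
\end{theorem}

Thus the passage from a derived commutative ring to its functor of points on simplicial commutative rings is not conservative, even among finitely presented formally \'etale algebras over a field.

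\subsection{Outline}

In \S\ref{nil} we isolate a class of maps that universally detect nilpotence, and show that it contains the augmentations of free $\Fp$-algebras on classes of positive degree. In \S\ref{rf} we construct residue fields and prove Theorems \ref{A} and \ref{B}. In \S\ref{inv} we prove Theorem \ref{C}.

\subsection{Related work}

Over $\Q$, derived commutative rings are the same as $\mathrm{E}_\infty$-rings, and we claim no novelty in that case. Mathew \cite{Mat17} constructed residue fields for rational $\mathrm{E}_\infty$-rings with noetherian homotopy. For the general rational case, see Burklund--Schlank--Yuan \cite{BSY} and Hyslop \cite{Hys}. The method of building fields by transfinitely composing nilpotence-detecting maps is taken from \cite{Mat17,BSY}, and Lemma \ref{closure}(c) is the descendability criterion of \cite{Mat16}. Barthel--Hyslop--Ramzi \cite{BHR} show that, without a derived commutative structure, geometric points in their sense can miss part of the Balmer spectrum in positive characteristic.

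Several other ingredients are known, and we include proofs for convenience:
\begin{itemize}
\item The treatment of coconnective algebras in \S\ref{rf-ccn} follows Lurie \cite[\S4.1]{Lur}.
\item The existence of some point (Proposition \ref{point}) is close to results in To\"en's theory of affine stacks \cite{Toe}, and to the classification of Nullstellensatzian perfect $\Fp$-algebras by Burklund--Subramanian \cite{BS}.
\item The passage from nilpotence to thick subcategories is Hopkins's argument \cite{Hop}. The use of symmetric group idempotents to measure dimension is an idea of J.~Smith; see \cite{HS}.
\item The algebra $A$ in Theorem \ref{C}(b) is modeled on the Artin--Schreier presentation of cochains on an Eilenberg--MacLane space \cite{Man,Toe}.
\end{itemize}

\subsection{Notation and terminology}

We follow \cite{Rak}, and shorten ``derived commutative ring'' to ``derived ring''. All constructions are derived, and degrees are homological. An object is \emph{bounded below} if $\pi_n$ vanishes for $n\ll0$, and \emph{coconnective} if $\pi_n$ vanishes for $n>0$. The forgetful functor from derived rings to $\mathrm{E}_\infty$-$\Z$-algebras preserves limits and colimits \cite[Proposition 4.2.27]{Rak}.

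A class $a\in\pi_nA$ determines a map $\LSym_\Z(\Z[n])\to A$, and we put
\[
A\dq a:=A\otimes_{\LSym_\Z(\Z[n])}\Z .
\]
We say that $A\dq a$ is obtained by \emph{attaching a cell of dimension $n+1$}. Attaching cells means forming a transfinite composite of such maps. An algebra is \emph{finitely presented} if it is obtained from the base by attaching finitely many cells.

Every thick subcategory of $\Perf_A$ is a tensor ideal, since the unit generates. It contains $P$ as soon as it contains some $P^{\otimes N}$, since $P$ is a retract of $P\otimes P^\vee\otimes P$. The points of the Balmer spectrum \cite{Bal} are the \emph{prime} thick subcategories: the proper ones whose complement is closed under tensor products.

\section{Nil maps}\label{nil}

If $I$ is a nilpotent ideal of a commutative ring $A$, then an element of a module that vanishes modulo $I$ is tensor nilpotent. We need a version of this property that persists under change of ambient category, because our argument regrades algebras in a way that changes their homotopy groups. We give the definition in \S\ref{nil-df}, specialize it to graded algebras in \S\ref{nil-gr}, and verify it for free algebras in \S\ref{nil-free}.

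\subsection{Definitions}\label{nil-df}

By a \emph{tensor category} we mean a stable presentable symmetric monoidal $\infty$-category, and by a \emph{tensor functor} a colimit-preserving symmetric monoidal functor.

\begin{definition}
A map $A\to B$ of commutative algebras in a tensor category $\cC$ is \emph{nil} if the following holds. Let $F:\Mod_A(\cC)\to\cD$ be a tensor functor to a tensor category with compact unit, and let $x:\mathbf{1}\to M$ be a map in $\cD$ whose composite with $M\to F(B)\otimes M$ is null. Then $x^{\otimes N}$ is null for some $N$.
\end{definition}

\begin{lemma}\label{closure}
\begin{enumerate}
\item Nil maps are preserved by tensor functors and by base change.
\item A composite of nil maps is nil, and so is a filtered colimit of nil maps with a fixed source.
\item Let $I=\fib(A\to B)$. If $I^{\otimes_Am}\to A$ is null as a map of $A$-modules for some $m$, then $A\to B$ is nil.
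\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) follows by composing tensor functors.

For (b), let $A\to B\to C$ be nil maps, and suppose that $x$ dies in $F(C)\otimes M$. The category $\Mod_{F(B)}(\cD)$ has compact unit and receives a tensor functor from $\Mod_B(\cC)$. Hence some $x^{\otimes N}$ dies in $F(B)\otimes M^{\otimes N}$, and a further power is null. The assertion about filtered colimits follows from compactness of the unit.

In (c), if $x$ dies in $F(B)\otimes M$, it lifts to $F(I)\otimes M$. Then $x^{\otimes m}$ factors through the null map $F(I)^{\otimes m}\otimes M^{\otimes m}\to M^{\otimes m}$.
\end{proof}

\subsection{Graded algebras}\label{nil-gr}

\begin{notation}
Let $k$ be a field. We refer to the grading on $\Gr(\Mod_k)$ as the \emph{weight}. A commutative algebra $A$ in $\Gr(\Mod_k)$ is \emph{connected} if it vanishes in negative weights and is $k$ in weight $0$. It then has an essentially unique augmentation $A\to k$, and we call $A$ \emph{nil} if this map is nil.

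We use three tensor functors on $\Gr(\Mod_k)$:
\begin{itemize}
\item the direct sum functor to $\Mod_k$;
\item for $m\ge1$, the functor $X\mapsto X^{\langle m\rangle}$ multiplying all weights by $m$;
\item the shearing equivalence $X\mapsto X[2*]$, which shifts the piece of weight $n$ by $2n$. It is symmetric monoidal, with inverse $[-2*]$, by \cite[Proposition 3.3.4]{Rak}.
\end{itemize}
\end{notation}

\begin{lemma}\label{graded}
Among connected graded algebras:
\begin{enumerate}
\item an algebra concentrated in finitely many weights is nil;
\item if $A\to B$ is a map such that $A$ and $B\otimes_Ak$ are nil, then $B$ is nil;
\item a filtered colimit of nil algebras is nil;
\item if $A$ is nil, then so are $A^{\langle m\rangle}$ and $A[2*]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), suppose that $A$ lives in weights at most $w$, and let $I$ be its augmentation ideal. The module $I^{\otimes_A(w+1)}$ and all terms of its bar resolution live in weights greater than $w$. So every module map from it to $A$ is null, and Lemma \ref{closure}(c) applies.

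For (b), the map $B\to B\otimes_Ak$ is nil by base change, and we compose it with the augmentation. For (c), write $A=\colim_iA_i$. Each map $A\to A\otimes_{A_i}k$ is nil by base change, and their colimit is $A\to k$. Statement (d) is a case of Lemma \ref{closure}(a).
\end{proof}

\subsection{Free algebras}\label{nil-free}

In this subsection $k=\Fp$.

\begin{construction}\label{functors}
To a finite-dimensional vector space $V$, placed in weight $1$, we functorially attach the following connected graded algebras:
\begin{itemize}
\item the symmetric algebra $S(V)$;
\item its quotient $T(V)$ by the elements $v^p$ for $v\in V$;
\item the divided power algebra $\Gamma(V)$;
\item for $r\ge0$, the subalgebra $\Gamma_r(V)\subseteq\Gamma(V)$ generated by the elements of weight less than $p^r$.
\end{itemize}
We use the same letters for their left derived functors. These are the sifted colimit--preserving extensions to connective $k$-modules, with values in commutative algebras in $\Gr(\Mod_k)$. The functor $S$ also preserves finite coproducts, hence all colimits. The direct sum of the weight pieces of $S(V)$ is the $\mathrm{E}_\infty$-algebra underlying $\LSym_k(V)$.
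\end{construction}

\begin{lemma}\label{identities}
For connective $k$-modules $V$, there are natural equivalences of graded $\mathrm{E}_\infty$-algebras:
\begin{enumerate}
\item $S(V[2])\simeq\Gamma(V)[2*]$;
\item $\Gamma_0(V)\simeq k$, \ $\Gamma_{r+1}(V)\otimes_{\Gamma_r(V)}k\simeq T(V)^{\langle p^r\rangle}$, \ and \ $\colim_r\Gamma_r(V)\simeq\Gamma(V)$;
\item $T(V)\otimes_{S(V)}k\simeq S(V[1])^{\langle p\rangle}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the functors of $V$ involved preserve sifted colimits. So it suffices to construct the equivalences naturally for finite-dimensional vector spaces $V$.

Statement (a) is the multiplicative form of d\'ecalage \cite[I.4.3.2]{Ill}. For a finite free abelian group $L$, the homotopy ring of $\LSym_\Z(L[2])$ is the divided power algebra $\Gamma(L)\subseteq\Sym(L\otimes\Q)$, with weight $n$ in degree $2n$. Reduce modulo $p$. Since every matrix over $k$ lifts to $\Z$, we get a natural identification of the homotopy ring of $S(V[2])$ with $\Gamma(V)$. Thus $S(V[2])[-2*]$ is discrete, with $\pi_0$ naturally isomorphic to $\Gamma(V)$. Discrete graded commutative algebras form a full subcategory of graded $\mathrm{E}_\infty$-algebras, which proves (a).

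For (b), choose a basis $(v_j)$ of $V$. Then $\Gamma(V)$ is the polynomial algebra on the elements $\gamma_{p^i}(v_j)$, $i\ge0$, modulo their $p$-th powers, and $\Gamma_r(V)$ is generated by those with $i<r$. Hence $\Gamma_{r+1}(V)$ is free over $\Gamma_r(V)$, and the tensor product in (b) is discrete. In it, the assignment $v\mapsto\gamma_{p^r}(v)$ is additive, because the cross terms in $\gamma_{p^r}(v+w)$ lie in the augmentation ideal of $\Gamma_r(V)$. It is therefore $\Fp$-linear, and induces a natural map from $T(V)^{\langle p^r\rangle}$. The basis shows that this map is an isomorphism.

For (c), the natural map $S(V)^{\langle p\rangle}\to S(V)$ given by $v\mapsto v^p$ is flat, so that $T(V)\simeq S(V)\otimes_{S(V)^{\langle p\rangle}}k$. By uniqueness of augmentations,
\[
T(V)\otimes_{S(V)}k\simeq k\otimes_{S(V)^{\langle p\rangle}}k\simeq S(V[1])^{\langle p\rangle}.\qedhere
\]
\end{proof}

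\begin{theorem}\label{key}
For every $n\ge1$, the augmentation $\LSym_{\Fp}(\Fp[n])\to\Fp$ is nil.
\end{theorem}

\begin{proof}
It suffices to show that the graded algebra $S(k[n])$ is nil, and we induct on $n$. The algebra $S(k[1])$ is exterior on one generator, so it is nil by Lemma \ref{graded}(a).

Let $n\ge2$ and put $V=k[n-2]$. We claim that $T(V)$ is nil. If $n=2$, then $T(V)=k[x]/(x^p)$ has finitely many weights. If $n\ge3$, then $S(V)$ and $S(V[1])$ are nil by induction, and the claim follows from Lemma \ref{identities}(c) and Lemma \ref{graded}(b),(d).

By Lemma \ref{identities}(b) and induction on $r$, each $\Gamma_r(V)$ is nil. Hence so is their colimit $\Gamma(V)$, and so is $S(k[n])\simeq\Gamma(V)[2*]$.
\end{proof}

\begin{corollary}\label{positive}
Let $A$ be a derived $\Fp$-algebra.
\begin{enumerate}
\item If $a\in\pi_nA$ with $n\ge1$, then $A\to A\dq a$ is nil.
\item If $A\not\simeq0$, then $\pi_*A$ has no homogeneous unit of nonzero degree.
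\item If $A$ is connective, then $A\to\pi_0A$ is nil.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (a) follows from Theorem \ref{key} by base change. If there is a unit of nonzero degree, there is a unit $a$ of positive degree. Then $A\dq a\simeq0$, so $1\in\pi_0A$ is nilpotent by (a). This proves (b). Finally, the map in (c) is a transfinite composite of maps as in (a).
\end{proof}

Since $\Z\dq p\simeq\Fp$, any derived ring in which $p=0$ admits an $\Fp$-algebra structure. So (b) shows that residue fields of positive characteristic are discrete.

\section{Residue fields}\label{rf}

To find a prime ideal avoiding a multiplicative set, one kills or inverts the elements of a ring one at a time, keeping the set away from zero. We do the same for a multiplicative family of elements of modules. Classes of positive degree are dealt with by \S\ref{nil}, and classes of negative degree by the lemmas of \S\ref{rf-ccn}. The construction is carried out in \S\ref{rf-main} and applied to thick subcategories in \S\ref{rf-thick}.

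\subsection{Coconnective algebras}\label{rf-ccn}

\begin{lemma}\label{ccn}
Let $B$ be a coconnective $\mathrm{E}_\infty$-ring such that $F=\pi_0B$ is a field.
\begin{enumerate}
\item Every coconnective $B$-module $M$ is the colimit of a sequence $0=M_0\to M_1\to\cdots$ whose successive cofibers are direct sums of modules $B[-i]$ with $i\ge0$.
\item A tensor product of coconnective $B$-modules is coconnective.
\item A tensor product of two nonzero bounded above $B$-modules is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
The connective cover makes $B$ an $F$-algebra. For (a), let $M_1=B\otimes_FM$. This module is coconnective, and its map to $M$ is surjective on $\pi_*$ and bijective on $\pi_0$. Given $M_j\to M$ with these properties, let $V$ be the kernel of the map on $\pi_*$, which lies in negative degrees. Put $M_{j+1}=\cofib(B\otimes_FV\to M_j)$ and extend the map to $M$. The map $\pi_{-1}(B\otimes_FV)=V_{-1}\to\pi_{-1}M_j$ is injective, so $M_{j+1}\to M$ has the same properties. In the colimit we obtain an equivalence.

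Statement (b) follows from (a), as coconnective modules are closed under direct sums, extensions and filtered colimits.

For (c), shift the two modules $M,N$ so that they are coconnective with nonzero $\pi_0$. A nonzero class in $\pi_0M$ gives a map $B\to M$ with coconnective cofiber. By (b), the map $N\to M\otimes_BN$ has coconnective cofiber, and so is injective on $\pi_0$.
\end{proof}

\begin{lemma}\label{bounded}
In the situation of Lemma \ref{ccn}, suppose that $B$ is bounded below. Then every map from $B$ to an ordinary field $K$ is nil.
\end{lemma}

\begin{proof}
The map $B\to B\otimes_FK$ splits as a map of $B$-modules, so it is nil by Lemma \ref{closure}(c). We may therefore assume that $K=F$. Let $I=\fib(B\to K)$, and choose $d$ such that $B$ is $(-d)$-connective.

By Lemma \ref{ccn}(b), $I^{\otimes m}$ lies in degrees at most $-m$. It is therefore a sequential colimit whose layers are sums of modules $B[-i]$ with $i\ge m$. The spectrum of module maps from each layer to $B$ is $(m-d)$-connective, so the spectrum of module maps $I^{\otimes m}\to B$ is $(m-d-1)$-connective. For $m=d+2$ every such map is null, and Lemma \ref{closure}(c) applies.
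\end{proof}

\begin{recollection}\label{cosimplicial}
Let $n\ge1$, and let $X^\bullet$ be the cosimplicial vector space corresponding to $\Fp[-n]$ under the Dold--Kan equivalence. By \cite[Remark 4.2.16]{Rak} and reduction modulo $p$, the canonical maps
\[
\LSym^m_{\Fp}(\Fp[-n])\to\Tot\Sym^m(X^\bullet)
\]
are equivalences. Since $X^0=0$, the algebra $\LSym_{\Fp}(\Fp[-n])$ is coconnective, with $\pi_0$ equal to $\Fp$.
\end{recollection}

\subsection{The construction}\label{rf-main}

\begin{definition}
A \emph{multiplicative family} over a derived ring $A$ is a set $\Sigma$ of pairs $(M,x)$, with $M$ an $A$-module and $x\in\pi_0M$, that contains $(A,1)$ and is closed under tensor products. We say that $\Sigma$ \emph{survives} in a derived $A$-algebra $B$ if every such $x$ has nonzero image in $\pi_0(B\otimes_AM)$.
\end{definition}

The algebras in which $\Sigma$ survives are nonzero and are closed under filtered colimits. If $\Sigma$ survives in $B$ and $B\to C$ is nil, then $\Sigma$ survives in $C$.

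\begin{lemma}\label{dichotomy}
Suppose that $\Sigma$ survives in $B$. Let $a\in\pi_nB$, where either $n=0$, or $n$ is even and $B$ is a $\Q$-algebra. Then $\Sigma$ survives in $B[a^{-1}]$ or in $B\dq a$.
\end{lemma}

\begin{proof}
In both cases the free algebra on $a$ is polynomial. Hence $B[a^{-1}]$ is a derived ring, and the $B$-module $B\dq a$ is the cofiber of multiplication by $a$. Suppose that $x_1\in\Sigma$ dies over $B[a^{-1}]$ and that $x_2\in\Sigma$ dies over $B\dq a$. Over $B$ we then have $a^mx_1=0$ for some $m$, and $x_2=ay$ for some $y$. So $x_1\otimes x_2^{\otimes m}=a^mx_1\otimes y^{\otimes m}=0$, a contradiction.
\end{proof}

\begin{remark}[Iteration]\label{iterate}
Let $\mathcal{A}$ be a class of derived $A$-algebras closed under filtered colimits, and let $D\subseteq\Z$. Suppose that for each $B\in\mathcal{A}$ and each $a\in\pi_nB$ with $n\in D$, there is a map $B\to B'$ in $\mathcal{A}$ carrying $a$ to zero or to a unit. Then every $B\in\mathcal{A}$ maps to an object of $\mathcal{A}$ in which each class with degree in $D$ is zero or a unit.

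Indeed, well-order the relevant classes of $B$ and treat them in turn, taking colimits at limit ordinals. Repeat this procedure countably many times and take the colimit.
\end{remark}

\begin{proposition}\label{reduce}
Let $A$ be any derived ring, and let $\Sigma$ be a multiplicative family surviving in $A$. Then at least one of the following holds:
\begin{enumerate}
\item $\Sigma$ survives in a residue field of characteristic zero.
\item For some prime $p$, $\Sigma$ survives in a coconnective derived $A\otimes\Fp$-algebra $B$ such that $\pi_0B$ is a field. If $A\otimes\Fp$ is bounded below, then $B$ can be taken to be bounded below.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{dichotomy} to the primes $2,3,5,\dots$ in turn. Either $\Sigma$ survives in some $A\otimes\Fp$, or it survives in every $A[1/m]$ and hence in $A\otimes\Q$.

In the second case, apply Remark \ref{iterate} with $D=\Z$ to the rational $A$-algebras in which $\Sigma$ survives. Even classes are handled by Lemma \ref{dichotomy}. Odd classes can be killed: for odd $n$, the free $\Q$-algebra on a class of degree $n$ lives in weights $0$ and $1$, so its augmentation is nil by Lemma \ref{graded}(a). An odd class squares to zero and so cannot be a unit. The resulting algebra is therefore a residue field.

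In the first case, choose $d\le\infty$, finite if possible, such that $A\otimes\Fp$ is $(-d)$-connective. Apply Remark \ref{iterate} with $D=\Z_{\ge0}$ to the $(-d)$-connective $A\otimes\Fp$-algebras in which $\Sigma$ survives. Classes of degree $0$ are handled by Lemma \ref{dichotomy}, and classes of positive degree can be killed by Corollary \ref{positive}(a). These operations are base changes along maps of connective rings, so they preserve $(-d)$-connectivity. The resulting algebra has a field as its $\pi_0$, and it is coconnective by Corollary \ref{positive}(b).
\end{proof}

\begin{proposition}\label{point}
Every nonzero derived $\Fp$-algebra maps to an ordinary field.
\end{proposition}

\begin{proof}
By Remark \ref{iterate} and Corollary \ref{positive}(b), it suffices to show that a homogeneous class $a$ in a nonzero algebra $B$ becomes zero or a unit in some nonzero $B$-algebra. Applying Proposition \ref{reduce} to $\Sigma=\{(B,1)\}$, we may assume that $B$ is coconnective and that $\pi_0B$ is a field. Only the case that $a$ has degree $-n<0$ remains. Then
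\[
B\dq a\simeq B\otimes_{\LSym_{\Fp}(\Fp[-n])}\Fp
\]
is nonzero by Recollection \ref{cosimplicial} and Lemma \ref{ccn}(c).
\end{proof}

\begin{theorem}\label{family}
Let $A$ be a derived ring such that $A\otimes\Fp$ is bounded below for every prime $p$. Then every multiplicative family that survives in $A$ survives in some residue field of $A$.
\end{theorem}

\begin{proof}
We may assume that we are in case (b) of Proposition \ref{reduce}, with $B$ bounded below. There is a map from $B$ to a field by Proposition \ref{point}, and it is nil by Lemma \ref{bounded}.
\end{proof}

Applied to the tensor powers of a single element, this proves Theorem \ref{A}(a). One consequence needs no bound at all.

\begin{corollary}\label{nakayama}
Let $A$ be any derived ring and let $P$ be a nonzero perfect $A$-module. Then $K\otimes_AP\not\simeq0$ for some residue field $K$.
\end{corollary}

\begin{proof}
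Let $\Sigma$ consist of the tensor powers of $\id_P\in\pi_0(P^\vee\otimes P)$. It survives in $B$ exactly when $B\otimes_AP\not\simeq0$. We may again assume that we are in case (b) of Proposition \ref{reduce}. Choose a map from $B$ to an ordinary field $K$. The perfect $B$-module $B\otimes_AP$ is nonzero and bounded above, so $K\otimes_AP\not\simeq0$ by Lemma \ref{ccn}(c).
\end{proof}

\subsection{Thick subcategories}\label{rf-thick}

Every module over a residue field $K$ is a sum of shifts of $K$. For $P\in\Perf_A$, we write $\dim_KP$ for the number of summands in $K\otimes_AP$. We regard a map $P\to P'$ of perfect modules as an element of $\pi_0(P^\vee\otimes P')$.

\begin{notation}\label{fQ}
For $Q\in\Perf_A$, let $f_Q:F_Q\to A$ be the fiber of the coevaluation $A\to Q^\vee\otimes Q$. We use two properties of these maps:
\begin{enumerate}
\item Over a residue field $K$, the map $f_Q$ is null if and only if $K\otimes_AQ\not\simeq0$.
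\item Suppose that $Q_1,\dots,Q_n$ lie in a thick subcategory $\cT$ and that $f_{Q_1}\otimes\cdots\otimes f_{Q_n}\otimes\id_P$ is null. Then $P\in\cT$. Indeed, the cofiber $C$ of $f_{Q_1}\otimes\cdots\otimes f_{Q_n}$ lies in $\cT$, and $P$ is a retract of $C\otimes P$.
\end{enumerate}
\end{notation}

\begin{lemma}\label{dimension}
If two residue fields $K,K'$ of a derived ring $A$ have the same kernel, then $\dim_KP=\dim_{K'}P$ for all $P\in\Perf_A$.
\end{lemma}

\begin{proof}
The modules $\cofib(\ell:A\to A)$, for $\ell$ prime, show that $K$ and $K'$ have the same characteristic. Let $p$ be this characteristic if it is positive, and any prime otherwise. Suppose that $r=\dim_KP$ is less than $r'=\dim_{K'}P$, and put $m=pr+1$. Consider the partition
\[
\lambda=\big((p-1)m,\ (p-1)(m-1),\ \dots,\ p-1\big),
\]
of size $N$, say. The hook lengths in its row of length $(p-1)j$ are the integers between $1$ and $pj$ that are prime to $p$. So the product $h$ of all its hook lengths is prime to $p$. Put $\epsilon=\sum_\sigma\chi_\lambda(\sigma)\sigma\in\Z[\Sigma_N]$. Then $\epsilon/h\in\Z_{(p)}[\Sigma_N]$ is the central idempotent attached to $\lambda$.

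Let $P'=(P\oplus P[1])^{\oplus(p-1)}$, and let $Q$ be the cofiber of $h-\epsilon$ acting on $P'^{\otimes N}$. Over either residue field, $Q$ vanishes exactly when $\epsilon/h$ acts by zero on the homotopy of $P'^{\otimes N}$.

Over $K$, the module $P'$ is the base change of a sum of $a=(p-1)r$ even shifts and $a$ odd shifts of $\Z$. The rank of an idempotent defined over $\Z_{(p)}$ may be computed over $\Q$. There, the Schur functor of $\lambda$ vanishes on a super vector space of dimension $(a|a)$ if and only if $\lambda_{a+1}>a$ \cite[Corollaire 1.9]{Del}. This inequality is equivalent to $m>pr$, so $K\otimes_AQ\simeq0$. The same computation gives $K'\otimes_AQ\not\simeq0$, because $m\le pr'$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(b),(c)]
Let $\cT$ be a thick subcategory, and let $\mathcal{S}$ be a set of perfect modules that contains $A$, is closed under tensor products and is disjoint from $\cT$. Consider the multiplicative family generated by the $f_Q$ for $Q\in\cT$ and the $\id_P$ for $P\in\mathcal{S}$. It survives in $A$ by Notation \ref{fQ}(b), and hence in a residue field $K$ by Theorem \ref{family}. The kernel of $K$ contains $\cT$, by Notation \ref{fQ}(a), and is disjoint from $\mathcal{S}$.

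Taking for $\mathcal{S}$ the tensor powers of an object outside $\cT$ proves (b). Taking $\cT$ prime and $\mathcal{S}$ its complement shows that every prime is a kernel. Conversely, every kernel is prime by the K\"unneth formula.

If $K\otimes_AK'\not\simeq0$, then it is a nonzero sum of shifts of $K$, and likewise of $K'$. Both kernels then consist of the $P$ with $K\otimes_AK'\otimes_AP\simeq0$.

Suppose instead that $K\otimes_AK'\simeq0$. Write $K$ as a filtered colimit of perfect $A$-modules. We find a perfect module $M$, a map $M\to K$, and a lift $x\in\pi_0M$ of $1$ that dies over $K'$. It does not die over $K$, as the composite $K\otimes_AM\to K\otimes_AK\to K$ sends it to $1$. For $C=\cofib(x:A\to M)$ we get
\[
\dim_KC=\dim_KM-1,\qquad \dim_{K'}C=\dim_{K'}M+1.
\]
By Lemma \ref{dimension}, the kernels of $K$ and $K'$ differ.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $x\in\pi_0M$ be an element that is not tensor nilpotent. As at the start of the proof of Proposition \ref{reduce}, its powers survive in $B=A\otimes\Fp$ for some $p$, or in $B=A\otimes\Q$.

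In both cases $B\to\pi_0B$ is nil. In the first, this is Corollary \ref{positive}(c). In the second, $B$ is truncated while the $m$-th tensor power of $\tau_{\ge1}B$ is $m$-connective, so Lemma \ref{closure}(c) applies. Hence the powers of $x$ survive in $\pi_0B$, and therefore in $\pi_0A$. By ($\dagger$) for the ordinary ring $\pi_0A$ \cite[Theorem 3.6]{Tho}, $x$ is nonzero over some ordinary residue field. This proves the first assertion.

For $P\in\Perf_A$, let $\supp P$ be the set of $\mathfrak{p}\in\Spec\pi_0A$ with $\kappa(\mathfrak{p})\otimes_AP\not\simeq0$. It is the support of a perfect complex over $\pi_0A$, so it is closed with quasicompact complement. Every such subset $V(a_1,\dots,a_n)$ occurs, as the support of $\bigotimes_i\cofib(a_i:A\to A)$.

If $\supp P\subseteq\supp Q$, then $f_Q\otimes\id_P$ vanishes over every $\kappa(\mathfrak{p})$, and so is tensor nilpotent. By Notation \ref{fQ}(b), a tensor power of $P$, and hence $P$, lies in the thick subcategory generated by $Q$.

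Finally, suppose that $\supp P$ is contained in the union of the supports of the objects of a thick subcategory $\cT$. By compactness of the constructible topology, it is contained in the support of a finite direct sum of them. Hence $P\in\cT$, which gives the bijection.
\end{proof}

\section{Vanishing cotangent complexes}\label{inv}

The derived de Rham complex is the associated graded of the HKR filtration, so it controls Hochschild homology only when that filtration is complete. Completeness is proved for connective rings in \cite[Proposition 6.2.9]{Rak}. In \S\ref{inv-pos} we adapt that argument to a bounded below base. In \S\ref{inv-neg} we show how a non-nilpotent class of negative degree can offset the growing degrees of divided powers, and so destroy convergence.

\subsection{Bounded below rings}\label{inv-pos}

\begin{proof}[Proof of Theorem \ref{C}(a)]
Let $\cC_i\subseteq\Mod_A$ be the subcategory generated by $A[i]$ under colimits and extensions. Then $\cC_i\otimes_A\cC_j\subseteq\cC_{i+j}$. Since $A$ is bounded below, $\bigcap_i\cC_i=0$. For $n\ge1$, the cofiber of $\LSym_\Z(\Z[n])\to\Z$ is $2$-connective. By induction on cells, it follows that $B\in\cC_0$ and that $I=\fib(A\to B)$ lies in $\cC_1$.

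Write $F^i\HH(-/A)$ for the HKR filtration, and consider the derived $A$-algebras $C$ such that $F^i\HH(C/A)\in\cC_i$ for all $i\ge0$. This class contains the polynomial algebra $A[t]$, by the formula in the proof of \cite[Lemma 6.2.7]{Rak}. It is closed under colimits, because HKR-filtered Hochschild homology preserves sifted colimits and carries finite coproducts to Day convolution products. It therefore contains every $\LSym_A(A[n])$ with $n\ge0$, and so contains $B$. The connectivity of $F^i\HH(B/A)$ thus tends to infinity, which proves completeness.

Now assume that $\LL_{B/A}\simeq0$. The $i$-th graded piece of the filtration is $\LSym^i_B(\LL_{B/A}[1])$, by \cite[Theorems 5.3.6 and 6.2.6]{Rak}. So $B\to\HH(B/A)$ is an equivalence.

Put $D=B\otimes_AB$ and $J=\fib(D\to B)$. As $\HH(B/A)\simeq B\otimes_DB$, we have $J\otimes_DB\simeq0$, and hence $J\simeq J^{\otimes_DN}$ for all $N\ge1$. As an $A$-module, $J\simeq B\otimes_AI[1]$ lies in $\cC_2$. Since $D\in\cC_0$, the bar construction gives $J^{\otimes_DN}\in\cC_{2N}$. Therefore $J\simeq0$, that is, $B\otimes_AI\simeq0$. Then $I\simeq I^{\otimes_AN}\in\cC_N$ for all $N\ge1$, so $I\simeq0$.
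\end{proof}

\subsection{A counterexample}\label{inv-neg}

Let $k=\Fp$. For a derived ring $R$, write $R\langle x\rangle=\LSym_R(R[2])$. Its homotopy ring is $\pi_*R\otimes_\Z\Gamma_\Z[x]$, with $x$ of degree $2$.

\begin{lemma}\label{base}
There are a finitely presented derived $k$-algebra $A$ with $\LL_{A/k}\simeq0$, a class $u\in\pi_{-2}A$, and a map of derived rings $A\to k^{\CP}$ carrying $u$ to the standard generator of $\mathrm{H}^2(\CP;k)$.
\end{lemma}

\begin{proof}
Let $U=\LSym_k(k[-2])$, with generator $u$, and let $X^\bullet$ be as in Recollection \ref{cosimplicial} for $n=2$. The $p$-th power map $X^\bullet\to\Sym^p(X^\bullet)$ is $k$-linear, and so defines a class $\theta\in\pi_{-2}U$. Put $A=U\dq(u-\theta)$.

Let $R^\bullet$ be a cosimplicial commutative $k$-algebra. A class $y\in\pi_{-2}\Tot R^\bullet$ is represented by a linear map $X^\bullet\to R^\bullet$. The corresponding map of derived rings $U\to\Tot R^\bullet$ factors through $\Tot\Sym(X^\bullet)$, so it sends $\theta$ to the image of $y$ under the Frobenius of $R^\bullet$. On the singular cochains of $\CP$, Frobenius is the identity. This gives the required map $A\to k^{\CP}$.

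The module $\LL_{U/k}$ is free on $du$, and $\pi_0U=k$. Hence $d\theta=c\,du$ for some $c\in k$. The scalar $c$ is the image of $\theta$ under the map from $U$ to the trivial square-zero extension $k\oplus k[-2]\simeq\Tot(k\oplus X^\bullet)$ that sends $u$ to the generator. Frobenius vanishes on the square-zero ideal $X^\bullet$, so $c=0$. Thus $d(u-\theta)$ freely generates $\LL_{U/k}$, and $\LL_{A/k}\simeq0$.
\end{proof}

\begin{construction}
With $A$ and $u$ as in Lemma \ref{base}, put
\[
B:=A\langle x\rangle\dq\big(x-u^{p-1}\gamma_p(x)\big).
\]
This is obtained from $A$ by attaching one cell of dimension $2$ and one of dimension $3$. Let $E=k^{\CP}[u^{-1}]$. We regard it only as an $\mathrm{E}_\infty$-$A$-algebra; its homotopy ring is $k[u^{\pm1}]$.
\end{construction}

\begin{lemma}\label{rank}
The $E$-module $E\otimes_AB$ is free on $1,x,\dots,x^{p-1}$.
\end{lemma}

\begin{proof}
We lift to characteristic zero. Let $R=\Z_{(p)}^{\CP}$, so that $\pi_*R=\Z_{(p)}[u]$ and $k\otimes R\simeq k^{\CP}$. Consider the map of derived $R$-algebras
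\[
R\langle z\rangle\to R\langle x\rangle,\qquad z\mapsto x-u^{p-1}\gamma_p(x).
\]
Its base change along $R\langle z\rangle\to R\to k^{\CP}$ is $k^{\CP}\otimes_AB$.

The homotopy rings of $R\langle z\rangle$ and $R\langle x\rangle$ are torsion-free. So $\gamma_n(z)$ must map to $(x-u^{p-1}\gamma_p(x))^n/n!$. For $0\le j<p$, it follows that
\[
x^j\gamma_n(z)=(-1)^nu^{n(p-1)}\frac{(pn+j)!}{n!\,(p!)^n}\,\gamma_{pn+j}(x)+\sum_{i<pn+j}c_i\gamma_i(x)
\qquad\text{with } c_i\in\Z_{(p)}[u].
\]
The fraction is a unit in $\Z_{(p)}$, because $v_p((pn+j)!)=n+v_p(n!)$. After inverting $u$, the elements $x^j\gamma_n(z)$ therefore form a basis of $\pi_*R\langle x\rangle[u^{-1}]$ over $\Z_{(p)}[u^{\pm1}]$. In other words, $R\langle x\rangle[u^{-1}]$ is a free $R\langle z\rangle[u^{-1}]$-module on $1,x,\dots,x^{p-1}$. The claim follows by base change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(b)]
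In the cotangent complex of $k\langle x\rangle$ over $k$, we have $d\gamma_p(x)=e\,dx$ for some $e\in\pi_{2p-2}k\langle x\rangle$. Like every class of positive degree in this divided power algebra, $e$ is nilpotent. The module $\LL_{B/A}$ is the cofiber of multiplication by the unit $1-u^{p-1}e$ on $B[2]$, so it vanishes. By transitivity, $\LL_{B/k}\simeq0$ as well.

Let $R$ be bounded below. For any map $A\to R$, Theorem \ref{C}(a) shows that $R\to R\otimes_AB$ is an equivalence. Hence all fibers of $\mathrm{Map}(B,R)\to\mathrm{Map}(A,R)$ are contractible. On the other hand, $A\to B$ is not an equivalence, since $E\otimes_AB$ has rank $p$ over $E$.

It remains to treat the HKR filtration. Let $H$ be the $\mathrm{E}_\infty$-$k$-algebra obtained by shearing $\Gamma_1(k)=k[x]/(x^p)$ and summing over weights. Lemma \ref{identities}(a) supplies a map of $\mathrm{E}_\infty$-algebras $H\to k\langle x\rangle\to B$. By Lemma \ref{rank}, the induced map $E\otimes_kH\to E\otimes_AB$ is an equivalence. So the base change to $E$ of $B\to\HH(B/A)$ is also the base change of $H\to\HH(H/k)$. The latter map is not an equivalence, since shearing commutes with Hochschild homology and $k[x]/(x^p)$ has nonzero K\"ahler differentials.

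It follows that $F^1\HH(B/A)\not\simeq0$. All graded pieces of positive index vanish, so the filtration is constant from $F^1$ onward, and it is not complete.
\end{proof}

\end{document}
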